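\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathbf{M}}
\newcommand{\mc}{\mathbf{C}}
\newcommand{\mproj}{\mathbf{P}}
\newcommand{\ms}{\mathbf{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\defeq}{\stackrel{\mathrm{def}}{=}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\xc}{xc}

\title{Bounded Integral Matrices of Low Rank Have Short Protocols:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dong and Rothvoss proved that a function $f : A \times B \to \{0,1,\dots,\Delta\}$ of rank $r$ has deterministic communication complexity $\Delta^{O(\Delta)} \cdot \sqrt{r} \cdot \log r$, and deduced a sub-exponential bound on the extension complexity of polytopes with bounded integral slack matrices.
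We give a short, self-contained proof of their theorem, with $O(\Delta)$ in place of $\Delta^{O(\Delta)}$.
A large monochromatic rectangle is found by maximizing one potential over all sets of columns, and the analysis rests on the inequalities of Bernoulli and Cauchy--Schwarz.
\end{abstract}

\section{Introduction} \label{sec:intro}

Let $f$ be a function on a finite set $A \times B$. Alice holds $a \in A$, Bob holds $b \in B$, and they exchange bits until both know $f(a,b)$.
The \emph{deterministic communication complexity} $CC^{\det}(f)$ is the worst-case number of bits used by the best protocol for this task.
The \emph{rank} of $f$ is the real rank of the matrix $\mm$ with entries $\mm_{a,b} = f(a,b)$.

For Boolean functions of rank $r$, the \emph{log-rank conjecture} of Lov\'asz and Saks \cite{LS88} predicts that $(\log r)^{O(1)}$ bits suffice.
Lovett \cite{Lov16} proved the bound $O(\sqrt r \log r)$, Rothvoss \cite{Rot14} gave a more direct proof of it, and Sudakov and Tomon \cite{ST23} improved it to $O(\sqrt r)$.
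Dong and Rothvoss \cite{DR23} extended Lovett's theorem to functions with values in $\{0,1,\dots,\Delta\}$, obtaining the bound $\Delta^{O(\Delta)} \cdot \sqrt r \cdot \log r$.
We give an elementary proof of their theorem, in the following stronger form.

\begin{theorem}[Main result, communication complexity] \label{thm:main}
Let $\Delta \geq 1$ and $r \geq 2$ be integers. Every function $f : A \times B \to \{0,1,\dots,\Delta\}$ of rank at most $r$ satisfies
$CC^{\det}(f) = O(\Delta \cdot \sqrt r \cdot \log r)$.
\end{theorem}

All implied constants are absolute. From now on we identify $f$ with $\mm$.
A \emph{rectangle} is a submatrix $\mm[S,T]$ with $S \subseteq A$ and $T \subseteq B$. Its \emph{size} is $|S||T|$, and it is \emph{monochromatic} if all its entries are equal.

The motivation in \cite{DR23} comes from linear programming.
The \emph{extension complexity} $\xc(\cP)$ of a polytope $\cP$ is the least number of facets of a polytope that projects onto $\cP$.
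A \emph{slack matrix} of $\cP$ records the slack of each vertex in a defining inequality of each facet.
Yannakakis \cite{Yan91} proved that if $\dim \cP \geq 1$, then $\xc(\cP)$ equals the least number of non-negative rank-1 matrices that sum to a given slack matrix.
As in \cite{DR23}, this yields:

\begin{corollary}[Main result, extension complexity] \label{cor:xc}
If a polytope $\cP$ of dimension $n \geq 2$ has a slack matrix $\ms$ with entries in $\{0,1,\dots,\Delta\}$, then $\xc(\cP) \leq \exp(O(\Delta \cdot \sqrt n \cdot \log n))$.
\end{corollary}
\begin{proof}
Slacks are affine functions of the vertex, so $\rank(\ms) \leq n+1$.
An optimal protocol partitions $\ms$ into at most $2^{CC^{\det}(\ms)}$ monochromatic rectangles, and each non-zero one is a non-negative rank-1 summand. Now apply Theorem~\ref{thm:main} and Yannakakis' theorem.
\end{proof}

We know of two earlier routes to the theorem of Dong and Rothvoss. Both look for large monochromatic rectangles.
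The original proof starts from the factorization norm bound of \cite{LMSS07}, a consequence of John's theorem. It then intersects rectangles obtained by Gaussian hyperplane rounding, and isolates one value using doubly exponential weights.
The second route is due to Hunter, Milojevi\'c, Sudakov and Tomon \cite[Theorem A.2]{HMST24}. They find monochromatic rectangles of density $2^{-O(\Delta \sqrt r)}$, even when $\Delta$ bounds only the average of the non-negative integer entries.
Their proof extends the discrepancy method of \cite{ST23}, which rests on a semidefinite relaxation and Grothendieck's inequality. It lowers the average entry step by step, and needs additional work when that average is close to an integer.
With the protocol of Nisan and Wigderson \cite{NW95}, their result gives communication complexity $O(\Delta\sqrt r)$. So our contribution is the proof, and not the bound.

Our argument uses no factorization norm, rounding, or discrepancy bound, and it finds the rectangle without iterating.
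We choose a set of columns $T$ that maximizes
\[
	|T| \cdot \sum_{a \in A} w(\text{average of row $a$ on $T$}),
\]
where $w$ is increasing and is steepest near the integers.
By maximality, splitting $T$ in two cannot move many row averages by much.
We split $T$ according to the large and small entries of each row in turn. Since the rank is small, the trace inequality then forces many rows to be almost constant on $T$.
Sections~\ref{sec:protocol}--\ref{sec:proof} contain the complete proof.
Section~\ref{sec:log}, which is not needed for Theorem~\ref{thm:main}, shows that a variant of the potential also gives $O(\Delta \sqrt r)$.

Several ingredients are borrowed. The protocol is that of \cite{NW95}, arranged so that no tree balancing is needed. Lemma~\ref{lem:cleanup} is the argument of Gavinsky and Lovett \cite{GL14}, and Lemma~\ref{lem:trace} is a standard tool (see \cite{Alo09}).
Moving an average in steps that shrink near the integers is the strategy of \cite{ST23,HMST24}, and replacing an increment argument by an extremal choice is a familiar device.
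What we believe to be new is the row-by-row potential and its combination with the trace inequality.

\section{Communication protocol} \label{sec:protocol}

This section turns large monochromatic rectangles into a protocol.
Fix $\Delta$, and let $D(r)$ be the largest communication complexity of a matrix with entries in $\{0,1,\dots,\Delta\}$ and rank at most $r$.

\begin{lemma} \label{lem:protocol}
Let $r \geq 2$ and $0 < \delta < 1$. Suppose every matrix with entries in $\{0,1,\dots,\Delta\}$ and rank at most $r$ has a monochromatic rectangle containing at least a $\delta$-fraction of its entries. Then
\[
	D(r) \leq D(\lceil r/2 \rceil) + O(\log (r\Delta/\delta)).
\]
\end{lemma}

We need two standard facts about rank.

\begin{lemma} \label{lem:rank}
Let $\mm \in \{0,1,\dots,\Delta\}^{A \times B}$ have rank at most $r$.
\begin{enumerate}
\item[(a)] $\mm$ has at most $(\Delta+1)^r$ distinct rows and at most $(\Delta+1)^r$ distinct columns.
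\item[(b)] If $\mm[S,T]$ is monochromatic, then $\mm[S,B]$ or $\mm[A,T]$ has rank at most $\lceil r/2 \rceil$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A row is determined by its entries in a column basis, and vice versa.

(b) Consider the linear map that restricts a row vector to $T$. Its kernel on the row space of $\mm[S,B]$ is contained in its kernel on the row space of $\mm$. Hence
\[
	\rank \mm[S,B] - \rank \mm[S,T] \leq \rank \mm - \rank \mm[A,T],
\]
and so $\rank \mm[S,B] + \rank \mm[A,T] \leq r+1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:protocol}]
Let $\mm$ have rank at most $r$. After merging equal rows and equal columns, it has at most $(\Delta+1)^{2r} < e^{2r\Delta}$ entries.
Before seeing their inputs, the players take $\mm$ apart as follows. In each step they pick a monochromatic rectangle containing at least a $\delta$-fraction of the remaining matrix, and delete either all its rows or all its columns.
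By Lemma~\ref{lem:rank}(b), they can choose so that the block deleted from the remaining matrix has rank at most $\lceil r/2 \rceil$.
No entry is left after $\lceil 2r\Delta/\delta \rceil$ steps.

Alice now announces the step in which her row was deleted, or $\infty$ if it never was. Bob does the same for his column. This takes $O(\log(r\Delta/\delta))$ bits.
The entry $(a,b)$ lies in the block deleted in the earlier of these two steps, and the players finish with an optimal protocol for that block.
\end{proof}

\section{Finding large monochromatic rectangles} \label{sec:rectangles}

Throughout this section, $\mm \in \{0,1,\dots,\Delta\}^{A \times B}$ has rank at most $r$.
Call a row \emph{almost constant on $T \subseteq B$} if all but at most $|T|/(2r)$ of its entries in $T$ have the same value. It is enough to find many such rows.

\begin{lemma} \label{lem:cleanup}
If every row in $S$ is almost constant on $T$, then $\mm[S,T]$ contains a monochromatic rectangle of size at least $\frac{|S||T|}{2(\Delta+1)}$.
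\end{lemma}
\begin{proof}
Choose at most $r$ rows of $\mm[S,T]$ that span its row space. By deleting at most $|T|/2$ columns, we make each of them constant.
Every row is a linear combination of the chosen ones, so every row is now constant. Keep the rows with the most frequent value.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma} \label{lem:main}
Let $K \defeq (2er)^{24 \Delta \sqrt r}$. There are sets $S \subseteq A$ and $T \subseteq B$ with $|S| \geq |A|/(2K)$ and $|T| \geq |B|/K$ such that every row in $S$ is almost constant on $T$.
\end{lemma}

Its proof has two ingredients. The first is the trace inequality, in which $\|\cdot\|_F$ denotes the Frobenius norm.

\begin{lemma} \label{lem:trace}
Every real square matrix $\mc$ of rank at most $r$ satisfies $\Tr(\mc) \leq \sqrt r \cdot \|\mc\|_F$.
\end{lemma}
\begin{proof}
Let $\mproj$ be the orthogonal projection onto the column space of $\mc$. By Cauchy--Schwarz, $\Tr(\mc) = \Tr(\mproj\mc) \leq \|\mproj\|_F \|\mc\|_F \leq \sqrt r \cdot \|\mc\|_F$.
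\end{proof}

The second ingredient is the weight function. For $x \geq 0$, define
\[
	\rho(x) \defeq \max\Big\{ \dist(x,\Z), \frac{1}{4r} \Big\}
	\qquad \text{and} \qquad
	w(x) \defeq \exp\Big( 12\sqrt r \int_0^x \frac{dz}{\rho(z)} \Big).
\]

\begin{lemma} \label{lem:weight}
We have $1 \leq w \leq K$ on $[0,\Delta]$, and $w(x+t) \geq 36 r \cdot w(x) \cdot t^2/\rho(x)^2$ for all $x,t \geq 0$.
\end{lemma}
\begin{proof}
The integral of $1/\rho$ over one period is $2\ln(2er)$, which gives the first statement.
For the second, use $\rho(x+z) \leq \rho(x)+z$ and then Bernoulli's inequality:
\[
	\frac{w(x+t)}{w(x)} \geq \exp\Big( 12 \sqrt r \int_0^t \frac{dz}{\rho(x)+z} \Big)
	= \Big( 1 + \frac{t}{\rho(x)} \Big)^{12\sqrt r}
	\geq \Big( 1+ \frac{6 \sqrt r \cdot t}{\rho(x)} \Big)^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
For non-empty $U \subseteq B$, let $\mu_a(U)$ be the average of row $a$ on $U$, and set
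\[
	\Phi(U) \defeq |U| \sum_{a \in A} w(\mu_a(U)).
\]
Let $T$ maximize $\Phi$. Then $K|A||T| \geq \Phi(T) \geq \Phi(B) \geq |A||B|$, so $|T| \geq |B|/K$.
Write $\mu_a \defeq \mu_a(T)$ and $\rho_a \defeq \rho(\mu_a)$. Let $p$ be the probability distribution on $A$ with $p_a$ proportional to $w(\mu_a)$, and note that $p_a \leq K/|A|$.
For $U \subseteq T$, define
\[
	d_a(U) \defeq \frac{1}{|T|} \sum_{b \in U} (\mm_{a,b} - \mu_a).
\]

\begin{claim} \label{claim:split}
Every $U \subseteq T$ satisfies $\displaystyle \sum_{a \in A} p_a \frac{d_a(U)^2}{\rho_a^2} \leq \frac{1}{18r}$.
\end{claim}
\begin{proof}
We may assume $\emptyset \neq U \neq T$, since otherwise the sum is zero.
Fix a row $a$. As $d_a(T \setminus U) = -d_a(U)$, one of the sets $V \in \{U, T \setminus U\}$ has average $\mu_a(V) = \mu_a + |d_a(U)|/\alpha$, where $\alpha \defeq |V|/|T| \leq 1$.
By Lemma~\ref{lem:weight}, row $a$ contributes to $\Phi(V)$ at least
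\[
	\alpha |T| \cdot 36 r \cdot w(\mu_a) \cdot \frac{d_a(U)^2}{\alpha^2 \rho_a^2}
	\;\geq\; 36 r \cdot \Phi(T) \cdot p_a \frac{d_a(U)^2}{\rho_a^2}.
\]
The contributions of all rows add up to at most $\Phi(U) + \Phi(T \setminus U) \leq 2\Phi(T)$.
\end{proof}

We apply the claim to the sets $U_a \defeq \{ b \in T : \mm_{a,b} > \mu_a \}$. The mean absolute deviation of row $a$ on $T$ is
\[
	s_a \defeq \frac{1}{|T|} \sum_{b \in T} |\mm_{a,b} - \mu_a| = 2 d_a(U_a).
\]
Consider the $A \times A$ matrix $\mc$ with entries
\[
	\mc_{a,c} \defeq \sqrt{p_a p_c} \cdot \frac{d_a(U_c)}{\rho_a}.
\]
Each vector $(d_a(U))_{a \in A}$ is a linear combination of columns of $\mm$, and scaling rows and columns does not increase the rank. So $\rank(\mc) \leq r$.
Averaging Claim~\ref{claim:split} for $U = U_c$ over $c \sim p$ gives $\|\mc\|_F^2 \leq \frac{1}{18r}$. By Lemma~\ref{lem:trace},
\[
	\sum_{a \in A} p_a \frac{s_a}{\rho_a} = 2 \Tr(\mc) \leq \frac{2}{\sqrt{18}} < \frac12.
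\]
Hence $S \defeq \{ a \in A : s_a < \rho_a \}$ has probability at least $\frac12$ under $p$, and so $|S| \geq |A|/(2K)$.

Finally, let $a \in S$. The entries are integers, so $\dist(\mu_a,\Z) \leq s_a < \rho_a$. By the definition of $\rho$, this forces $\rho_a = \frac{1}{4r}$.
Let $j_a$ be an integer nearest to $\mu_a$. Every other integer has distance at least $\frac12$ from $\mu_a$, so row $a$ differs from $j_a$ in at most $2 s_a |T| < |T|/(2r)$ columns of $T$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

By Lemmas~\ref{lem:cleanup} and~\ref{lem:main}, the hypothesis of Lemma~\ref{lem:protocol} holds with $1/\delta = 4(\Delta+1)K^2$. Therefore
\[
	D(r) \leq D(\lceil r/2 \rceil) + O(\Delta \sqrt r \log r) \qquad \text{for all } r \geq 2.
\]
Since $\lceil r/2 \rceil \leq 2r/3$, the costs of the successive rounds are bounded by a geometric series with sum $O(\Delta \sqrt r \log r)$.
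A matrix of rank at most $1$ has at most $\Delta+1$ distinct rows, so Alice can name her row and Bob can reply with the entry. Thus $D(1) \leq 2\lceil \log_2(\Delta+1) \rceil$, and the theorem follows. \qed

\section{Removing the logarithmic factor} \label{sec:log}

The factor $\log r$ comes from the integral of $1/\rho$. Changing two exponents removes it, and recovers the bound that follows from \cite{HMST24}.

\begin{theorem} \label{thm:nolog}
Under the assumptions of Theorem~\ref{thm:main}, $CC^{\det}(f) = O(\Delta \cdot \sqrt r)$.
\end{theorem}
\begin{proof}
We repeat the proof of Lemma~\ref{lem:main}, keeping its notation, but with $\lambda \defeq 10\sqrt r$ and
\[
	w(x) \defeq \exp\Big( \lambda \int_0^x \rho(z)^{-3/4}\, dz \Big),
	\qquad
	\Phi(U) \defeq |U|^{1/2} \sum_{a \in A} w(\mu_a(U)).
\]
The integral of $\rho^{-3/4}$ over one period is less than $7$, so $1 \leq w \leq K \defeq e^{70 \Delta \sqrt r}$ on $[0,\Delta]$. As before, a maximizer $T$ has $|T| \geq |B|/K^2$, and $p_a \leq K/|A|$.

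The derivative $w'$ is continuous and piecewise smooth. Put $h \defeq w \rho^{-3/2}$. Since $|\rho'| \leq 1$ and $\lambda \rho^{1/4} > 7$, away from the corners of $\rho$ we have
\[
	w'' = \lambda^2 h \cdot \Big( 1 - \frac{3\rho'}{4\lambda\rho^{1/4}} \Big) \geq 50 r h
	\qquad \text{and} \qquad
	\frac{h'}{h} = \frac{\lambda \rho^{1/4} - \frac32 \rho'}{\rho} > 0.
\]
So $w$ is convex and $h$ is increasing, and Taylor's formula gives
\begin{equation} \label{eq:taylor}
	w(x+t) \geq w(x) + t w'(x) + 25 r \cdot h(x) \cdot t^2 \qquad \text{for } t \geq 0.
\end{equation}

Let $\emptyset \neq U \subsetneq T$ and $\alpha \defeq |U|/|T|$. For each row $a$, apply \eqref{eq:taylor} at $x = \mu_a$ to the part of the split with the larger average, and the tangent line bound to the other part. The linear terms cancel, leaving
\[
	\alpha \, w(\mu_a(U)) + (1-\alpha) \, w(\mu_a(T \setminus U)) \geq w(\mu_a) \Big( 1 + 25 r \frac{d_a(U)^2}{\rho_a^{3/2}} \Big).
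\]
By the maximality of $T$, the left-hand sides sum to at most $(\sqrt{\alpha} + \sqrt{1-\alpha}) \sum_a w(\mu_a)$. In place of Claim~\ref{claim:split} we thus obtain
\begin{equation} \label{eq:split}
	\sum_{a \in A} p_a \frac{d_a(U)^2}{\rho_a^{3/2}} \leq \frac{\sqrt{\min\{\alpha,1-\alpha\}}}{25r}.
\end{equation}
If $s_c > 0$, then $U_c$ and $T \setminus U_c$ are both non-empty. One of them contains no entry of row $c$ equal to the nearest integer $j_c$, and so has size at most $2s_c|T|$. Define
\[
	\mc_{a,c} \defeq \sqrt{p_a p_c} \cdot \frac{d_a(U_c)}{\rho_a^{3/4} s_c^{1/4}},
\]
with $\mc_{a,c} \defeq 0$ if $s_c = 0$. Again $\rank(\mc) \leq r$, and \eqref{eq:split} gives $\|\mc\|_F^2 \leq \frac{\sqrt2}{25r} < \frac{1}{16r}$.
By Lemma~\ref{lem:trace}, $\sum_a p_a (s_a/\rho_a)^{3/4} = 2\Tr(\mc) < \frac12$.
So $S \defeq \{a \in A : s_a < \rho_a\}$ again has size at least $|A|/(2K)$, and its rows are almost constant on $T$.
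The argument of Section~\ref{sec:proof} now applies with $1/\delta = 4(\Delta+1)K^3 = e^{O(\Delta \sqrt r)}$.
\end{proof}

\end{document}
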